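\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{de}[lem]{Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}

\begin{document}

\title{Dense spectra of Salem numbers in positive and negative base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectra of $\beta$ and $-\beta$, i.e.\ the sets of values of polynomials with coefficients $0$ and $1$ at these points. For a Salem number $\beta<2$ we prove that the spectrum of $-\beta$ is dense in $\R$ if and only if $\beta$ is smaller than the golden ratio. Exactly for these Salem numbers, every interior point has a universal $\beta$-expansion, and the gaps of the spectrum of $\beta$ tend to zero along every progression $\lambda\beta^n$, outside a set of exponents of density zero. The last statement is a density version of a conjecture of Komornik. The same results hold for algebraic integers with a second conjugate in an explicit region outside the unit disc.
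\end{abstract}

\section{Introduction}

The spectrum of a base $\beta\in(1,2)$, introduced by Erd\H os, Jo\'o and Komornik~\cite{EJK90}, and its counterpart in negative base are the sets
\[
X(\pm\beta)=\Big\{\sum_{j=0}^N c_j(\pm\beta)^j : N\in\N,\ c_j\in\{0,1\}\Big\}.
\]
Their structure depends on the arithmetic of $\beta$. If $\beta$ is a Pisot number, both are uniformly discrete. Dombek, Mas\'akov\'a and V\'avra~\cite{DMV} determined when $X(-\beta)$ is as small as possible, namely equal to the set $\Z_{-\beta}$ of $(-\beta)$-integers.

We are interested in the opposite behaviour. Write $X(\beta)=\{0=x_0<x_1<\cdots\}$, and for $x_k\le z<x_{k+1}$ let $g(z)=x_{k+1}-x_k$. It was asked in~\cite{EJK90} for which bases $g(z)\to0$ as $z\to\infty$. This fails for Pisot numbers and for $\beta\ge\tau=\frac12(1+\sqrt5)$. Komornik conjectured that it holds for all other bases, see~\cite{Feng}. It is known for $\beta\le\sqrt[3]2$ by Akiyama and Komornik~\cite{AK}, and for $\beta<\sqrt2$ with $\beta^2$ not Pisot by Feng~\cite{Feng}. Both proofs treat the even and the odd powers of $\beta$ separately, which does not work above $\sqrt2$.

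Two related questions meet the same barrier. An expansion $\lambda=\sum_{j\ge1}c_j\beta^{-j}$ is \emph{universal} if $c_1c_2\cdots$ contains every finite word over $\{0,1\}$. Almost every $\lambda\in(0,\frac1{\beta-1})$ has one~\cite{Sid}, while the results for \emph{every} $\lambda$ have been derived from $g(z)\to0$, see~\cite{EK}. The set $A(\beta)$ of values at $\beta$ of polynomials with coefficients $\pm1$ is dense in $\R$ for non-Pisot $\beta\le\sqrt2$~\cite{AK} and for almost every $\beta\in(\sqrt2,2)$~\cite{PS}. However, Borwein and Hare~\cite{BH} found infinitely many Salem numbers for which it is not dense.

Recall that a Salem number is an algebraic integer $\beta>1$ whose other conjugates are $1/\beta$ and a non-empty set of points of the unit circle. Such bases are delicate because many digit strings have the same value: the exponentially many strings of length $n$ that begin an expansion of a given point leave only polynomially many different remainders. In this paper we treat all Salem numbers in $(1,2)$, together with a further class of bases. Let $\Omega$ be the set of complex numbers $\gamma$, $|\gamma|>1$, which satisfy at least one of the conditions
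\begin{equation}\label{eq:omega}
\gamma\in\R,\qquad |\arg\gamma|\ge\tfrac{7\pi}{10},\qquad |\gamma|^2|\gamma-2|>1+|\gamma-1|,
\end{equation}
where $\arg\gamma\in(-\pi,\pi]$. We prove the following theorem.

\begin{thm}\label{thm:main}
Let $\beta\in(1,2)$ be a Salem number, or an algebraic integer with a conjugate $\gamma\neq\beta$ in $\Omega$. The following statements are equivalent.
\begin{enumerate}
\item $\beta<\tau$.
\item For all $\lambda,\eps>0$, the set $\{n\in\N: g(\lambda\beta^n)>\eps\}$ has density zero.
\item $X(-\beta)$ is dense in $\R$.
\item Every $\lambda\in(0,\frac1{\beta-1})$ has a universal expansion.
\end{enumerate}
When they hold, $A(\beta)$ is dense in $\R$.
\end{thm}

Statement (2) is weaker than Komornik's conjecture, which we do not prove. On the other hand, we know of no earlier result giving (2), (3) or (4) for a single Salem number above $\sqrt2$.

The paper is organized as follows. Section~\ref{sec:prelim} translates the statements into the language of remainders and shows that (1) is necessary. In Sections~\ref{sec:salem} and~\ref{sec:expanding} we steer the expansions of an arbitrary point so that they take many different values at a conjugate of $\beta$. Section~\ref{sec:proof} deduces density, and Section~\ref{sec:comments} contains examples and open questions.

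Several ideas have predecessors. The excursions from the interval between the two points of period two are taken from Baker~\cite{Baker}. Conjugates were used to distinguish polynomial values in~\cite{EK,SS,AK}. Adding up small differences goes back to~\cite{Drobot,EJK98}, and our averaging over scales is in the spirit of Hochman~\cite{Hoch}. A related phenomenon for non-hyperbolic toral automorphisms was found by Lindenstrauss and Schmidt~\cite{LS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Remainders}

It is convenient to use the digits $\pm1$, written as $+$ and $-$. Put
\[
h=\frac1{\beta-1},\qquad s=\frac1{\beta+1},\qquad I=[-h,h],\qquad T_a(x)=\beta x-a\quad(a=\pm1).
\]
For a word $w=a_1\cdots a_n$ let
\[
T_w(x)=T_{a_n}\circ\cdots\circ T_{a_1}(x)=\beta^nx-\sum_{j=1}^na_j\beta^{n-j}.
\]
The set of \emph{remainders} of $x$ at time $n$ is $\Lambda_n(x)=\{T_w(x):|w|=n\}$. We have
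\begin{equation}\label{eq:basic}
T_+(I)\cup T_-(I)=[-h-2,h+2],\qquad T_+(s)=-s,\qquad T_-(s)=2-s.
\end{equation}
A point which leaves $I$ never returns. A sequence $c_1c_2\cdots$ is an expansion of $\lambda$ if and only if all remainders of $2\lambda-h$ along the digits $a_j=2c_j-1$ lie in $I$.

Let $X_n(\pm\beta)$ be the part of $X(\pm\beta)$ given by polynomials of degree less than $n$. By induction on $n$,
\begin{equation}\label{eq:dict}
\Lambda_n(2\lambda-h)=2\big(\lambda\beta^n-X_n(\beta)\big)-h,\qquad
\Lambda_n(s)=(-1)^n\big(s-2X_n(-\beta)\big).
\end{equation}
Moreover, $A(\beta)=\bigcup_{n\ge1}\Lambda_n(0)$.

The number $\tau$ does not satisfy the hypothesis of Theorem~\ref{thm:main}. The following standard observation therefore shows that each of (2), (3), (4) implies (1).

\begin{prop}
If $\tau<\beta<2$, then none of the statements (2), (3), (4) holds.
\end{prop}

\begin{proof}
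Here $2-s>h$, so $\Lambda_n(s)\cap I=\{(-1)^ns\}$ by~\eqref{eq:basic} and symmetry. By~\eqref{eq:dict}, $0$ is an isolated point of $X(-\beta)$. The number $\lambda=\frac12(s+h)=\beta/(\beta^2-1)$ has only the expansion $1010\cdots$. Since $\lambda<1$, all elements of $X(\beta)$ up to $z=\lambda\beta^n$ belong to $X_n(\beta)$. By~\eqref{eq:dict}, the only one in $[z-h,z]$ is $z-\frac12(h+(-1)^ns)$. Hence $g(z)\ge\frac12(h-s)$ for all $n$.
\end{proof}

\subsection{Cycles and routes}

From now on $\beta<\tau$, which is equivalent to $2-s<h$. Fix $r$ with $2-s<r<h$ and put
\[
S=[-s,s],\qquad J=[-r,r].
\]
The \emph{sign rule} applies $T_+$ to positive points and $T_-$ to the others. It maps $J$ into the interior of $J$. As $h-T_+(x)=\beta(h-x)$ and $T_+(s)=-s$, it brings every interior point of $I$ into $S$. For points of $J$ this takes a bounded number of steps.

Let $x\in S$. Then $T_-(x)\in[s,2-s]$. Let $k=k(x)$ be the least positive integer such that $T_+^kT_-(x)\le s$. This point lies in $S$, and we call the word $-+^k$ the \emph{upper cycle} at $x$. All its remainders except the last one lie in $[s,2-s]$. Symmetrically, the \emph{lower cycle} at $x$ is $+-^l$, where $l=l(x)=k(-x)$. The lengths of cycles are bounded.

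A \emph{route} at $x$ is a finite or infinite concatenation of cycles, each taken at the point where the previous one ends. All remainders along a route lie in the interior of $J$.

\begin{lem}\label{lem:short}
For every $x\in S$ we have $k(x)=1$ or $l(x)\le2$.
\end{lem}

\begin{proof}
If $k(x)\ge2$, then $T_{-+}(x)>s$ and so $T_{-++}(x)>-s$. Therefore
\[
T_{+--}(x)=T_{-++}(x)+2(1+\beta-\beta^2)>-s.\qedhere
\]
\end{proof}

\subsection{Conjugates}

Let $\beta$ be an algebraic integer of degree $d$, and let $B\ge1$ bound the moduli of its other conjugates. For words $w=a_1\cdots a_n$ and $w'=a'_1\cdots a'_n$ we have $T_w(x)-T_{w'}(x)=2P(\beta)$, where $P$ has degree less than $n$ and coefficients $0,\pm1$. If $\gamma=1/t$ is a conjugate of $\beta$, then $P(\beta)=0$ if and only if $P(\gamma)=0$. The norm of a non-zero algebraic integer has modulus at least $1$, so
\begin{equation}\label{eq:norm}
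\sum_{j=1}^na_jt^j\ne\sum_{j=1}^na'_jt^j\quad\Longrightarrow\quad|T_w(x)-T_{w'}(x)|\ge(nB^n)^{1-d}.
\end{equation}

Instead of $\sum a_jt^j$ we shall steer a sum over the sign changes of $w$. For a preceding digit $a_0=b$ define
\begin{equation}\label{eq:phi}
\Phi_t(b,w)=\sum_{j=1}^n\frac{a_j-a_{j-1}}2\,t^j=\frac12\Big((1-t)\sum_{j=1}^na_jt^j-bt+a_nt^{n+1}\Big).
\end{equation}
If the word $u$ ends with $b'$, then
\begin{equation}\label{eq:cocycle}
\Phi_t(b,uw)=\Phi_t(b,u)+t^{|u|}\Phi_t(b',w).
\end{equation}
The aim of the next two sections is the following property.

\begin{de}\label{de:sep}
A base $\beta<\tau$ is \emph{separating} if there is $c>0$ such that for infinitely many $j\in\N$ the following holds with some $n=n(j)$. For every $x\in J$, the set $\Lambda_n(x)\cap J$ contains at least $4^{cj}$ points with mutual distances at least $\beta^{-j}$.
\end{de}

\section{Salem numbers}\label{sec:salem}

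We first show that $\Phi_t$ can be moved in any direction, from any starting point, provided $t$ is not too far from $-1$.

\begin{lem}\label{lem:steer}
Let $|t|=1$, $t\ne-1$ and $|\arg t|\ge\frac{7\pi}{10}$. For all $x\in S$, $b=\pm1$ and $|\omega|=1$, there is a route $w$ at $x$, consisting of one or two cycles, such that
\[
\re\omega\Phi_t(b,w)>0\qquad\text{and}\qquad\re\omega\Phi_t(b,u)\ge-1\ \text{ for every prefix $u$ of $w$}.
\]
Moreover, there is $\kappa>0$, depending only on $t$, such that some route of one or two cycles at $x$ satisfies $\re\omega\Phi_t(b,w)\ge\kappa$.
\end{lem}

\begin{proof}
Changing the signs of $x$, $\omega$ and all digits, we may assume $b=+$. Passing to complex conjugates if necessary, we may assume $t=-e^{i\delta}$ with $0<\delta\le\frac{3\pi}{10}$. Then, for some $\varphi\in[0,2\pi)$,
\[
\re\omega t^j=(-1)^je_j,\qquad e_j=\sin\big(\varphi+(j-2)\delta\big).
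\]
We use the routes in the following table, where $k',l'\ge1$. Their values do not depend on the length of the final run of equal digits.
\[
\begin{array}{l|l|l}
w&\text{available if}&\re\omega\Phi_t(+,w)\\\hline
({+}{-}^l)&\text{always}&-e_2\\
({-}{+}^k)&\text{always}&e_1+e_2\\
({-}{+})({-}{+}^{k'})&k=1&e_1+e_2+e_3+e_4\\
({+}{-})({-}{+}^{k'})&l=1&-e_2+e_4\\
({+}{-}{-})({+}{-}^{l'})&l=2&-e_2+e_4+e_5
\end{array}
\]
If one of the first two values is positive, we take the corresponding cycle. The value of each prefix is then $0$, $e_1$ or the final value.

Otherwise $\sin\varphi\ge0$ and $e_1+e_2=2\cos\frac\delta2\sin(\varphi-\frac\delta2)\le0$, which means $0\le\varphi\le\frac\delta2$. By Lemma~\ref{lem:short}, one of the last three routes is available. We claim that all three have positive values. Since $\varphi+\delta\le\frac{9\pi}{20}$,
\[
e_1+e_2+e_3+e_4=4\cos\tfrac\delta2\,\cos\delta\,\sin(\varphi+\tfrac\delta2)>0,\qquad
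e_4-e_2=2\sin\delta\,\cos(\varphi+\delta)>0.
\]
It remains to consider the last row when $e_5=\sin(\varphi+3\delta)<0$. In this case $\pi<\varphi+3\delta\le\frac72\delta\le\frac{21\pi}{20}$. Hence $e_5\ge-\sin\frac\pi{20}$ and $2\sin\delta>1$, so
\[
e_4-e_2>\cos\tfrac{9\pi}{20}=\sin\tfrac\pi{20}\ge-e_5.
\]
As $e_2,e_3,e_4\ge0$, every prefix of these routes has value at least $\min\{e_1,-e_2\}\ge-1$.

Finally, in each of the cases $k=1$, $l=1$, $l=2$, the largest of the available values is a positive continuous function of $\varphi$ on the circle. This gives $\kappa$.
\end{proof}

The sector in Lemma~\ref{lem:steer} is just wide enough for all Salem numbers below $\tau$. We use Kronecker's theorem: an algebraic integer with all conjugates in $[-2,2]$ equals $2\cos(2\pi j/N)$ for some coprime $j,N$.

\begin{lem}\label{lem:salemconj}
Every Salem number $\beta<\tau$ has a conjugate $\gamma$ with $|\gamma|=1$ and $|\arg\gamma|\ge\frac{7\pi}{10}$.
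\end{lem}

\begin{proof}
The number $y_0=\beta+\beta^{-1}$ lies in $(2,\sqrt5)$. Its other conjugates are the numbers $\gamma+\overline\gamma$, where $\gamma$ runs over the conjugates of $\beta$ on the unit circle. Since $-1.18<2\cos\frac{7\pi}{10}$, it suffices to exclude that they all lie in $(-1.18,2)$.

Suppose that they do, and put $u_0=y_0^2-y_0-1$. Then $1<u_0<4-\sqrt5<1.77$, and all conjugates of $u_0$ lie in $[-\frac54,1.77)$. By Kronecker's theorem they are the numbers $2\cos(2\pi j/N)$ with $j$ coprime to some $N$. From
\[
1<2\cos\tfrac{2\pi}N<1.77<2\cos\tfrac{2\pi}{13}
\]
we get $7\le N\le12$. For $N=7,8,9,11,12$ the smallest conjugate is at most $-\sqrt2<-\frac54$. Thus $N=10$ and $u_0=\tau$.

The polynomial $y^2-y-1-\tau$ has discriminant $7+2\sqrt5$ of norm $29$, so it is irreducible over $\mathbb Q(\sqrt5)$. Its second zero $\frac12\big(1-\sqrt{7+2\sqrt5}\,\big)=-1.193\ldots$ is therefore a conjugate of $y_0$, a contradiction.
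\end{proof}

\begin{prop}\label{prop:salem}
Every Salem number $\beta<\tau$ is separating.
\end{prop}

\begin{proof}
Let $t=1/\gamma$ with $\gamma$ from Lemma~\ref{lem:salemconj}, and let $\kappa$ be given by Lemma~\ref{lem:steer}. Let $L$ bound both the length of two cycles and the time which the sign rule needs to bring a point of $J$ into $S$. Write $f(u)=\re\Phi_t(+,u)$. Appending one digit to $u$ changes $f$ by at most $1$.

Fix $x\in J$, a large $n$, and a real target $\zeta$ with $|\zeta|\le\kappa n/(2L)$. We construct a word as follows. First bring $x$ into $S$ by the sign rule. Then, if $u$ is the word constructed so far, append the route given by the last assertion of Lemma~\ref{lem:steer}, with $\omega=t^{|u|}$ if $f(u)<\zeta$ and with $\omega=-t^{|u|}$ otherwise.

By~\eqref{eq:cocycle}, each route moves $f$ in the direction of $\zeta$ by an amount between $\kappa$ and $L$. The level $\zeta$ is thus reached or crossed within $n/2+O(1)$ digits, and afterwards $f$ stays within $2L$ of it. The prefix $w$ of length $n$ satisfies $|f(w)-\zeta|\le2L$ and $T_w(x)\in J$.

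Taking targets $5L$ apart, we obtain a number of distinct values of $\Phi_t(+,w)$ which grows linearly in $n$. By~\eqref{eq:phi}, each value of $\sum a_jt^j$ accounts for at most two of them. By~\eqref{eq:norm} with $B=1$, the set $\Lambda_n(x)\cap J$ contains at least $c'n$ points with mutual distances at least $n^{1-d}$, where $c'>0$ does not depend on $x$ or $n$. Definition~\ref{de:sep} is satisfied with $j=\lceil(d-1)\log_\beta n\rceil$ and a sufficiently small $c$.
\end{proof}

\section{Bases with a second expanding conjugate}\label{sec:expanding}

For a conjugate outside the unit disc, it is enough to find two expansions of each point which this conjugate distinguishes.

\begin{lem}\label{lem:two}
Let $\gamma\in\Omega$, $\gamma\ne\beta$, and $t=1/\gamma$. At every $x_0\in S$ there are two infinite routes with different values of $\sum_{j\ge1}a_jt^j$.
\end{lem}

\begin{proof}
Let first $\gamma$ be positive. The remainders $x_j$ along a route satisfy $a_j=\beta x_{j-1}-x_j$, whence
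\[
\sum_{j\ge1}a_jt^j=\beta tx_0+(\beta t-1)\sum_{j\ge1}x_jt^j.
\]
An upper cycle has at least one remainder $\ge s$, followed by a final remainder $\ge-s$. As $0<t<1$, its contribution to $\sum x_jt^j$ is positive. The contribution of a lower cycle is negative. Since $\beta t\ne1$, the route of upper cycles and the route of lower cycles give different values.

In the remaining cases, suppose that all infinite routes at $x_0$ give the same value. Then the same is true at every point reached from $x_0$ by a finite route. Consider all pairs $(x,b)$, where $x$ is reached by a non-empty route with last digit $b$. By~\eqref{eq:phi}, $\Phi_t(b,w)$ takes the same value $\Psi(x,b)$ for all infinite routes $w$ at $x$. Let $M$ be the supremum of $|\Psi(x,b)|$ over these pairs; it is finite. By~\eqref{eq:cocycle}, every non-empty finite route $w$ at $x$ satisfies
\begin{equation}\label{eq:max}
|\Psi(x,b)-\Phi_t(b,w)|\le|t|^{|w|}M.
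\end{equation}
The two cycles at $x$ have length at least $2$ and values $-bt^2$ and $-bt(1-t)$. Writing $\Psi=\Psi(x,b)$, we get
\begin{equation}\label{eq:twocycles}
|\Psi+bt^2|\le|t|^2M,\qquad|\Psi+bt(1-t)|\le|t|^2M.
\end{equation}
Subtracting gives $M\ge\frac12|\gamma-2|$.

Assume the third condition in~\eqref{eq:omega}, which holds in particular for all real $\gamma<-1$. Then $M>0$. The identity
\[
(1-2t)\Psi=(1-t)(\Psi+bt^2)-t\big(\Psi+bt(1-t)\big)
\]
and~\eqref{eq:twocycles} yield $|1-2t|M\le(|1-t|+|t|)|t|^2M$. This says $|\gamma|^2|\gamma-2|\le|\gamma-1|+1$, a contradiction.

Finally, let $\gamma$ be non-real with $|\arg\gamma|\ge\frac{7\pi}{10}$. Then $M\ge\frac12|\gamma-2|>1$. Write $t=\rho t_0$ with $\rho=|t|$. Given $(x,b)$, choose $|\omega|=1$ with $\omega\Psi=-|\Psi|$. Let $w=a_1\cdots a_n$ be the route given by the first assertion of Lemma~\ref{lem:steer} for $t_0$, and put $\sigma_j=\re\omega\Phi_{t_0}(b,a_1\cdots a_j)$. Summation by parts gives
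\[
\re\omega\Phi_t(b,w)=\rho^n\sigma_n+\sum_{j=1}^{n-1}(\rho^j-\rho^{j+1})\sigma_j\ge-(\rho-\rho^n).
\]
By~\eqref{eq:max} and $M>1$, we obtain $|\Psi|\le\rho^nM+(\rho-\rho^n)\le\rho M$. Taking the supremum gives $M\le\rho M$, which is impossible.
\end{proof}

\begin{prop}\label{prop:expanding}
An algebraic integer $\beta<\tau$ with a conjugate $\gamma\ne\beta$ in $\Omega$ is separating.
\end{prop}

\begin{proof}
Let $t=1/\gamma$. Call two words $a_1\cdots a_N$ and $a'_1\cdots a'_N$ \emph{distant} if
\[
\Big|\sum_{j=1}^N(a_j-a'_j)t^j\Big|>2\sum_{j>N}|t|^j.
\]
Extensions of distant words to a common length are again distant.

Given $x\in J$, bring it into $S$ by the sign rule and continue along the two routes of Lemma~\ref{lem:two}. Sufficiently long prefixes of the resulting sequences are distant and map $x$ into the interior of $J$. They map a neighbourhood of $x$ into $J$ as well. Cover $J$ by finitely many such neighbourhoods and extend the words by the sign rule. We obtain one $N$ such that every $x\in J$ is mapped into $J$ by two distant words of length $N$.

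Repeating this choice $p$ times gives $2^p$ words of length $n=pN$ which map $x$ into $J$. Their values $\sum a_jt^j$ are distinct, as one sees from the first block in which two of them differ. By~\eqref{eq:norm}, the corresponding remainders have mutual distances at least $\beta^{-Cp}$ for some integer $C$ independent of $x$ and $p$. Take $j=Cp$ and $c=1/(2C)$.
\end{proof}

\section{Proof $(1)\Rightarrow(2),(3),(4)$ of Theorem~\ref{thm:main}}\label{sec:proof}

Call a time $n$ \emph{$\eps$-good} for $x$ if every point of $I$ is within $\eps$ of $\Lambda_n(x)$. By~\eqref{eq:basic}, in this case every point of $[-h-2,h+2]$ is within $\beta\eps$ of $\Lambda_{n+1}(x)$. In particular, $n+1$ is $\beta\eps$-good. We shall prove that for a separating base almost all times are $\eps$-good.

\begin{lem}\label{lem:scales}
A finite set $F\subset\R$ contains points $y,y+v_1,\dots,y+v_p$ with $p\ge\log_4\#F$ and $0<|v_{i+1}|\le\frac12|v_i|$ for $1\le i<p$.
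\end{lem}

\begin{proof}
Put $F_1=F$. While $F_i$ has positive diameter $\Delta_i$, divide its convex hull into four equal intervals, and let $F_{i+1}$ be the part of $F_i$ in one containing most of its points. After $p\ge\log_4\#F$ divisions a single point $y$ remains. Let $y+v_i$ be an extreme point of $F_i$ farthest from $y$. Then $\frac12\Delta_i\le|v_i|\le\Delta_i$ and $\Delta_{i+1}\le\frac14\Delta_i$.
\end{proof}

For a bounded function $f$ on $J\times\N$, define its \emph{lower mean} as
\[
\liminf_{N\to\infty}\ \inf_{x\in J}\ \frac1N\sum_{n=1}^Nf(x,n).
\]
The \emph{lower proportion} of a property of $(x,n)$ is the lower mean of its indicator function.

\begin{lem}\label{lem:positive}
Let $\beta$ be separating with constant $c$. For every $\eps>0$, the lower proportion of $\eps$-good times is at least $c/4$.
\end{lem}

\begin{proof}
Fix $k_0$ with $\beta^{k_0}(h-r)\ge2h$ and put $\delta=\min\{1,\eps\beta^{-k_0}\}$. For $x\in J$, let $\mu(x,n)$ be the largest $p\ge0$ for which there are $y\in J$ and $v_1,\dots,v_p$ with
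\begin{equation}\label{eq:cube}
y+\{0,v_1\}+\dots+\{0,v_p\}\subset\Lambda_n(x),\qquad\delta/\beta<|v_i|\le\delta.
\end{equation}
If $y\in\Lambda_n(x)\cap J$, then $\mu(x,n+k)\ge\mu(y,k)$. If also $y+v\in\Lambda_n(x)$, then $\Lambda_{n+k}(x)$ contains $\Lambda_k(y)+\{0,\beta^kv\}$. Consequently
\begin{equation}\label{eq:plusone}
\mu(x,n+k)\ge\mu(y,k)+1\qquad\text{whenever}\quad\delta/\beta<\beta^k|v|\le\delta.
\end{equation}

Let $m_p$ be the lower mean of $\min\{\mu,p\}$. We claim that $m_{p+1}\ge m_p+c/2$. Given $\eta>0$, take $j$ from Definition~\ref{de:sep} so large that
\[
\sum_{k=1}^j\min\{\mu(y,k),p\}\ge(m_p-\eta)j\qquad\text{for all }y\in J.
\]
Let $x\in J$ and $n\ge n(j)$. Using the sign rule for the first $n-n(j)$ steps, we see that $\Lambda_n(x)\cap J$ contains at least $4^{cj}$ points with mutual distances at least $\beta^{-j}$. Lemma~\ref{lem:scales} provides among them a point $y$ and at least $cj$ points $y+v_i$.

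The number of $i$ with $|v_i|>\delta/\beta$ is bounded in terms of $\delta$ and $\beta$. Each of the other $v_i$ satisfies the condition in~\eqref{eq:plusone} for some $k\in\{1,\dots,j\}$, and these $k$ are distinct because $\beta<2$. If $j$ is large enough, there are at least $cj/2$ of them. Hence
\[
\sum_{k=1}^j\min\{\mu(x,n+k),p+1\}\ge(m_p-\eta+c/2)j.
\]
This holds for every $x\in J$ and every $n\ge n(j)$. Summing over consecutive blocks of length $j$ and letting $\eta\to0$ proves the claim.

It follows that $m_p\ge cp/2$. Since $\min\{\mu,p\}\le p$, the property $\mu(x,n)\ge cp/4$ has lower proportion at least $c/4$. Choose $p$ so large that $(cp/8)(\delta/\beta)>2h$.

Suppose that $\mu(x,n)\ge cp/4$. By symmetry we may assume that at least $cp/8$ of the $v_i$ in~\eqref{eq:cube} are positive. Adding them to $y$ one after another, we pass within $\Lambda_n(x)$ from $y\le r$ to a point beyond $h$, in steps of length at most $\delta$. Thus every point of $[r,h]$ is within $\delta$ of $\Lambda_n(x)$. As $T_+^{k_0}([r,h])\supset I$, the time $n+k_0$ is $\eps$-good.
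\end{proof}

The bound in Lemma~\ref{lem:positive} does not depend on $\eps$. This allows us to improve it.

\begin{prop}\label{prop:density}
Let $\beta$ be separating. For every $\eps>0$, the lower proportion of $\eps$-good times equals $1$.
\end{prop}

\begin{proof}
Denote this proportion by $1-D$, and call a time \emph{bad} if it is not $\eps$-good. Given $\eta>0$, choose $\ell$ such that for every $y\in J$ at most $(D+\eta)\ell$ of the times $1,\dots,\ell$ are bad.

Fix $x\in J$ and divide the time into blocks $K_i=\{i\ell+1,\dots,i\ell+\ell\}$. Since $\Lambda_{i\ell}(x)$ meets $J$, each block contains at most $(D+\eta)\ell$ bad times for $x$. If $K_{i-1}$ contains an $\eps\beta^{-2\ell}$-good time, then $K_i$ contains no bad time at all. By Lemma~\ref{lem:positive}, this happens for a proportion at least $c/4-o(1)$ of the first $N$ blocks as $N\to\infty$, uniformly in $x$. Therefore $D\le(1-c/4)(D+\eta)$. Letting $\eta\to0$ gives $D=0$.
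\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta<\tau$. By Propositions~\ref{prop:salem} and~\ref{prop:expanding}, $\beta$ is separating. Every interior point $x$ of $I$ has a remainder in $J$. By Proposition~\ref{prop:density}, for each $\eps>0$ the $\eps$-good times for $x$ have density one.

To prove (2), divide $\lambda$ by a power of $\beta$ so that $\lambda<h$, and put $x=2\lambda-h$ and $z=\lambda\beta^n$. If $n-1$ is $\eps$-good for $x$, then every point of $[-h-2,h+2]$ is within $\beta\eps$ of $\Lambda_n(x)$. By~\eqref{eq:dict}, every point of $[z-1,z+1]$ is then at distance less than $\eps$ from $X(\beta)$. For $\eps\le1$ this gives $g(z)\le4\eps$.

For (3), take $x=s$. By~\eqref{eq:dict}, the closure of $X(-\beta)$ contains $\frac12(s-I)$, which is a neighbourhood of $0$. As $-\beta X(-\beta)\subset X(-\beta)$, the closure is $\R$.

For (4), let $x$ be an interior point of $I$ and $w$ a finite word. The preimage under $T_w$ of the interior of $I$ is a non-empty open subset of $I$, so it contains a remainder $T_u(x)$. Then $T_{uw}(x)$ is again an interior point. Starting from $x=2\lambda-h$ and repeating this for all finite words in turn, we obtain a universal expansion of $\lambda$.

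Finally, the choice $x=0$ shows that the closure of $A(\beta)$ contains $I$. If it contains $[-R,R]$ with $R\ge h$, then it contains $[-\beta R-1,\beta R+1]$, because $\beta A(\beta)\pm1\subset A(\beta)$. Hence $A(\beta)$ is dense in $\R$.
\end{proof}

\section{Comments and examples}\label{sec:comments}

\begin{description}

\item[Salem numbers.]
Every Pisot number is a limit of Salem numbers, see~\cite{Smyth}, so there are infinitely many Salem numbers in $(\sqrt2,\tau)$. An example is the zero $1.5823\ldots$ of $x^6-x^4-2x^3-x^2+1$. The case $N=10$ in the proof of Lemma~\ref{lem:salemconj} corresponds to the Salem number $1.5472\ldots$ of degree $8$. The largest argument of its conjugates is about $126.6^\circ$, so the bound $\frac{7\pi}{10}=126^\circ$ in that lemma is nearly sharp. Theorem~\ref{thm:main} also shows that the phenomenon found in~\cite{BH}, a Salem number with non-dense $A(\beta)$, cannot occur below $\tau$.

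\item[Other algebraic integers.]
The theorem applies whenever $\beta$ has a second real conjugate of modulus greater than $1$, for instance when $\beta^2$ is a Pisot number and $\beta$ is not. It also applies to the zero $1.5499\ldots$ of $x^5-x^4-x^3+x-1$, which was left out by the criteria of~\cite{SS}. This number has conjugates approximately equal to $-0.828\pm0.638i$, of argument about $\pm142^\circ$.

\item[Negative base.]
For $\beta<\tau$ the set $\Z_{-\beta}$ is just $\{0\}$, see~\cite{DMV}. For the bases of Theorem~\ref{thm:main} in this range, $X(-\beta)$ is nevertheless dense. In particular, unlike $X(\beta)$, the spectrum of a negative base cannot always be listed as an increasing sequence.

\item[Open questions.]
Two things separate Theorem~\ref{thm:main} from Komornik's conjecture. First, the exceptional set of exponents in (2) would have to be removed. Section~\ref{sec:proof} averages over time and gives no information about a prescribed $n$. Second, the theorem does not cover all non-Pisot bases. For algebraic integers, Proposition~\ref{prop:density} reduces the problem to showing that the base is separating. The missing case is a base which is neither Pisot nor Salem and whose other conjugates all avoid $\Omega$.

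\end{description}

\end{document}
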